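\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, enumerate}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \id{\mathrm{id}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\operatorname{ad}}
\newcommand \so{\mathfrak{so}}
\newcommand \su{\mathfrak{su}}
\newcommand \m{\mathfrak m}
\newcommand \kg{\mathfrak k}
\newcommand \p{\mathfrak p}
\newcommand \q{\mathfrak q}
\newcommand \ug{\mathfrak u}
\newcommand \ka{\kappa}
\newcommand \la{\lambda}
\newcommand \om{\omega}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Weyl-Schouten Theorem with arbitrary factors]{Weyl-Schouten Theorem for symmetric spaces with arbitrary de Rham factors}
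\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a Riemannian symmetric space $M_0$ Weyl rigid if every Riemannian manifold whose Weyl tensor is pointwise a positive multiple of that of $M_0$ is locally conformal to $M_0$. Nikolayevsky proved rigidity in dimension $n>5$ when $M_0$ has no factors of constant curvature. We decide the question for every symmetric space of dimension $n\ge4$, with the single exception of $SU(3)/SO(3)$, which remains open. The non-rigid spaces found are those in eight explicit families and the space $SL(3)/SO(3)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In this paper we study which symmetric spaces can replace $\br^n$ in the Weyl-Schouten Theorem, according to which a manifold of dimension $n\ge4$ with zero Weyl tensor is conformally flat. All manifolds are smooth and Riemannian, and symmetric spaces are simply connected.

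\begin{definition*}
Let $M_0$ be a symmetric space with Weyl tensor $W_0$ at a point $o$. A manifold $M$ is \emph{Weyl modelled} on $M_0$ if for each $x\in M$ some linear isometry $T_xM\to T_oM_0$ takes the Weyl tensor of $M$ to a positive multiple of $W_0$. The space $M_0$ is \emph{Weyl rigid} if every such $M$ is locally conformally equivalent to $M_0$.
\end{definition*}

The following question was posed in \cite{N1}:
\begin{quote}
\emph{which symmetric spaces are Weyl rigid?}
\end{quote}
Rigidity was proved for complex space forms of dimension $n\ge8$ in \cite{BG}, for rank-one spaces of dimension $n>4$ in \cite{N2}, and for compact simple groups and their duals in \cite{N1}. The strongest result we know of is due to Nikolayevsky \cite{N3}: $M_0$ is Weyl rigid if $n>5$ and no de Rham factor of $M_0$ has constant curvature. In the other direction, $\bc P^2$ is not rigid because of the self-dual K\"ahler metrics of \cite{Der}. Further counterexamples \cite[Section~4]{N1} come from curvature homogeneous manifolds. In the corresponding problem for the full curvature tensor, rigidity can fail only if $M_0$ splits off the product of a line and a non-flat surface \cite{KTV}.

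We remove the assumption on the factors and find all the exceptions that then occur. Denote by $M^p(\ka)$ the space form of dimension $p$ and curvature $\ka$; for $p=0$ and $p=1$ this is a point and a line, whatever $\ka$ is. Denote by $\bc M^m(4c)$, $m\ge2$, the complex space form of holomorphic curvature $4c\ne0$.

\begin{theorem*}
Let $M_0$ be a symmetric space of dimension $n\ge4$ which is not homothetic to $SU(3)/SO(3)$. Then $M_0$ is Weyl rigid if and only if it is not homothetic to a space on the following list.
\begin{enumerate}[\rm (E1)]
\item $\br\times M^2(\ka)\times M'$, where $\ka\ne0$ and $M'$ is any symmetric space.
\item $M^p(\ka_1)\times M^q(\ka_2)$, where $p,q\ge2$ and $\ka_1+\ka_2\ne0$.
\item $\br\times M^p(\ka_1)\times M^q(\ka_2)$, where $p,q\ge2$ and $\ka_1\ka_2\ne0$.
\item $M^p(\ka_1)\times M^q(\ka_2)\times M^r(\ka_3)$, where $p,q,r\ge2$, $\ka_1\ka_2\ka_3\ne0$, $\ka_1^{-1}+\ka_2^{-1}+2\ka_3^{-1}=0$, and either $r=2$ or $\ka_1=\ka_2$.
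\item $M^p(\ka_1)\times M^p(\ka_2)\times M^r(\ka_3)$, where $p\in\{2,4,8\}$, $r\ge p$, $\ka_1,\ka_2>0>\ka_3$, $\ka_1^{-1}+\ka_2^{-1}+\ka_3^{-1}=0$, and either $r=p$ or $\ka_1=\ka_2$.
\item $\br\times\bc M^m(4c)\times M^q(\ka)$, where $q\ge0$ and $\ka\in\br$.
\item $\bc M^2(4c)\times M^q(-2c)$, where $q\ge0$.
\item $\bc M^2(4c)\times M^q(-3c)$, where $q\ge2$ and $c>0$.
\item $SL(3)/SO(3)$.
\end{enumerate}
\end{theorem*}

Thus the question is completely answered in every dimension $n\ge4$ other than five. In dimension five one space, $SU(3)/SO(3)$, is left undecided. Case (E9) confirms a suggestion made at the end of \cite{N3}. Inspection of the list gives the following.

\begin{corollary*}
Let $M_0$ be a symmetric space of dimension $n>5$ which is not of the form {\rm(E1)}. Then $M_0$ is Weyl rigid if it has a de Rham factor which is neither a real nor a complex space form, or two factors of non-constant curvature, or at least four factors (the Euclidean factor counting as one).
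\end{corollary*}

By (E5) and (E8), rigidity is not preserved by duality. For example, $\bc P^2(4)\times H^2(-3)$ is not Weyl rigid, while $\bc H^2(-4)\times S^2(3)$ is.

We follow \cite{N1,N3} in treating the second Bianchi identity as a linear equation for the connection, and we use the solution of that equation for irreducible spaces obtained in \cite{N3}. In the presence of factors of constant curvature the equation can have non-trivial solutions even for rigid $M_0$. We exclude those by the structure equations.

The paper is organised as follows. In Section~\ref{s:geo} we deduce the Theorem from the algebraic Proposition~\ref{p:alg} and the existence statement, Proposition~\ref{p:ex}. The former is proved in Sections~\ref{s:one} and~\ref{s:prod}. The latter is proved in Section~\ref{s:ex} for (E1)--(E8) and in Section~\ref{s:sl3} for (E9).

\section{Proof of the Theorem}
\label{s:geo}

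We identify bivectors with skew-symmetric operators by $(X\wedge Y)Z=\<X,Z\>Y-\<Y,Z\>X$, with the inner product $\<\om,X\wedge Y\>=\<\om X,Y\>$. An endomorphism $A$ acts on bivectors by
\[
\hat A(X\wedge Y)=AX\wedge Y+X\wedge AY,\qquad\text{that is,}\qquad \hat A\om=A\om+\om A^t.
\]
The curvature operator is $R(X\wedge Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$, so that $R=\id$ for the unit sphere. Two curvature operators have the same Weyl part exactly when they differ by $\hat\tau$ for a symmetric $\tau$.

Let $M_0=M_1\times\dots\times M_N$ be the de Rham decomposition, in which the Euclidean factor, if present, is one of the $M_s$. Write $\m=T_oM_0=\bigoplus\m_s$ and $d_s=\dim\m_s$. Let $\pi_s$ be the projection to $\m_s$ and let $R_0=\sum R_s$ be the curvature operator of $M_0$. If $M_s$ has constant curvature $\ka_s$ (with $\ka_s=0$ for the Euclidean factor), put $\kg_s=\so(\m_s)$. Otherwise let $\kg_s\subset\so(\m_s)$ be the isotropy algebra. Let $\p_s$ be the orthogonal complement of $\kg_s$ in $\so(\m_s)$, and let $\kg=\bigoplus\kg_s$.

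If $M_s$ has non-constant curvature, then $d_s\ge4$, $\kg_s$ is the image of $R_s$, and $\p_s=\ker R_s\ne0$. The centre of $\kg_s$ is then spanned by the complex structure $J_s$ if $M_s$ is Hermitian, and is zero otherwise. Such a factor is $\bc M^2(4c)$ if $d_s=4$, and is homothetic to $SU(3)/SO(3)$ or $SL(3)/SO(3)$ if $d_s=5$.

Suppose that $W_0\ne0$ and that $M$ is Weyl modelled on $M_0$. Rescale the metric so that $|W|=|W_0|$. Near each point there is then a smooth orthonormal frame in which $W$ has the components of $W_0$ \cite[Lemma~1]{N1}. Using this frame to identify the tangent spaces with $\m$, we have
\begin{equation}\label{eq:R}
R=R_0+\hat\tau
\end{equation}
for a field $\tau$ of symmetric operators. Let $X\mapsto K_X\in\kg^\perp\subset\so(\m)$ be the $\kg^\perp$-component of the connection form. The connection $D=\nabla-K$ preserves $R_0$ and all the $\m_s,\p_s,J_s$. Put
\[
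\Psi(X,Y)=(\nabla_X\tau)Y-(\nabla_Y\tau)X,\qquad \Psi(X,Y,Z)=\<\Psi(X,Y),Z\>.
\]
As $\nabla_ZR_0=[\hat K_Z,R_0]$, the second Bianchi identity and the symmetry of $\tau$ give
\begin{equation}\label{eq:B}
\sigma_{XYZ}\big([\hat K_Z,R_0](X\wedge Y)+\Psi(X,Y)\wedge Z\big)=0,\qquad \sigma_{XYZ}\Psi(X,Y,Z)=0,
\end{equation}
where $\sigma$ denotes the cyclic sum. Both $R_0$ and the curvature of $D$ take values in $\kg$, so \eqref{eq:R} also gives the structure equation
\begin{equation}\label{eq:S}
(D_XK)_Y-(D_YK)_X+[K_X,K_Y]-K_{K_XY-K_YX}\equiv-\hat\tau(X\wedge Y)\pmod{\kg}.
\end{equation}

\begin{proposition}\label{p:alg}
Suppose that $N\ge2$, $W_0\ne0$ and $M_0$ is not on the list. Let $K:\m\to\kg^\perp$ and $\Psi:\Lambda^2\m\to\m$ be linear maps satisfying \eqref{eq:B}. Then $K=0$, unless one of the following holds after relabelling the factors.
\begin{enumerate}[\rm (a)]
\item $M_1$ is Euclidean, $K_Z=0$ for $Z\in\m_1$, and $K_X=\alpha_s\wedge J_sX$ for $X\in\m_s$, $s\ge2$. Here $\alpha_s\in\m_1$, and $\alpha_s=0$ unless $M_s$ is Hermitian of non-constant curvature.
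\item $M_0=\bc M^2(4c)\times M^q(-3c)$ with $q\ge2$, and there is a linear map $S:\m_2\to\p_1$ such that
\[
K_Z=\tfrac12S_Z,\qquad K_X=\sum\nolimits_aZ_a\wedge S_{Z_a}X,\qquad \pi_1\Psi(Z,X)=-3c\,S_ZX
\]
for $X\in\m_1$, $Z\in\m_2$, where $Z_a$ is an orthonormal basis for $\m_2$.
\item $N=3$, the factors have constant curvatures $\ka_i\ne0$ with $\sum\ka_i^{-1}=0$, and there is a $3$-form $\phi\in\m_1\wedge\m_2\wedge\m_3$ such that $\<K_XY,Z\>=\ka_i\phi(X,Y,Z)$ for $X\in\m_i$ and $Y,Z\in\m$. Moreover, $\Psi=-\ka_1\ka_2\phi$ on $\m_1\times\m_2\times\m_3$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:ex}
No space on the list is Weyl rigid.
\end{proposition}

\begin{proof}[Proof of the Theorem assuming Propositions~\ref{p:alg} and~\ref{p:ex}]
Suppose $M_0$ is not on the list. If $W_0=0$, we apply the Weyl-Schouten Theorem. If $W_0\ne0$ and $N=1$, then $n>5$ and we apply the theorem of \cite{N3}. So we may assume that Proposition~\ref{p:alg} applies at every point. Its three cases concern different spaces $M_0$, so $\alpha_s$, $S$ or $\phi$ is a smooth field. We show that \eqref{eq:S} forces $K=0$ in each case.

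\smallskip
\emph{Case} (a). Take unit vectors $Z\in\m_1$ and $X\in\m_s$, $s\ge2$. For the pair $(Z,X)$, the left-hand side of \eqref{eq:S} is $D_Z\alpha_s\wedge J_sX-\<\alpha_s,Z\>\alpha_s\wedge X$. The inner product with $Z\wedge X$ shows that $\<\tau X,X\>=t_s$ does not depend on $X$, and that
\begin{equation}\label{eq:a1}
\<\alpha_s,Z\>^2=\<\tau Z,Z\>+t_s.
\end{equation}
For $X\in\m_s$, $Y\in\m_r$ with distinct $r,s\ge2$, the inner product of \eqref{eq:S} with $X\wedge Y$ gives $t_s+t_r=0$. For $X,Y\in\m_s$ we have $[K_X,K_Y]=|\alpha_s|^2J_sX\wedge J_sY$, and the $\p_s$-component of \eqref{eq:S} is
\begin{equation}\label{eq:a2}
|\alpha_s|^2J_s\om J_s^{-1}=-2t_s\om,\qquad \om\in\p_s.
\end{equation}

Suppose $\alpha_2\ne0$. The space $\p_2$ contains all skew-symmetric operators anticommuting with $J_2$. By \eqref{eq:a2}, $2t_2=|\alpha_2|^2>0$ and $\p_2$ contains nothing else. So $\kg_2=\ug(m)$ and $M_2=\bc M^m(4c)$. Equation \eqref{eq:a2} likewise gives $t_r\ge0$ for every factor of non-constant curvature. But $t_r=-t_2<0$ for $r\ge3$. Hence $N\le3$, as otherwise $t_3+t_4\ne0$. If $N=3$, then $M_3$ has constant curvature and $\alpha_3=0$. In that case \eqref{eq:a1} gives $\<\alpha_2,Z\>^2=2t_2$ for all unit $Z\in\m_1$, so $d_1=1$. Whether $N=2$ or $N=3$, the space $M_0$ belongs to (E6), a contradiction.

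\smallskip
\emph{Case} (b). For $Z,Z'\in\m_2$ the left-hand side of \eqref{eq:S} lies in $\so(\m_1)$, so $\pi_1\tau Z\wedge Z'+Z\wedge\pi_1\tau Z'=0$. As $q\ge2$, $\tau$ preserves $\m_1$ and $\m_2$. For unit vectors $Z\in\m_2$, $X\in\m_1$, the quadratic terms in \eqref{eq:S} sum to $\frac12\sum_aZ_a\wedge(S_ZS_{Z_a}+S_{Z_a}S_Z)X$, and the derivative terms are orthogonal to $Z\wedge X$. Therefore
\[
|S_ZX|^2=\<\tau Z,Z\>+\<\tau X,X\>.
\]
At a given point choose the basis $Z_a$ and anticommuting orthogonal complex structures $I_1,I_2$ spanning $\p_1$ so that $S_{Z_1}=s_1I_1$, $S_{Z_2}=s_2I_2$ and $S_{Z_a}=0$ for $a>2$. It follows that $\tau=t\,\id$ on $\m_1$, and $\tau Z_1=(s_1^2-t)Z_1$. The $\p_1$-component of \eqref{eq:S} for $X,Y\in\m_1$ reads
\[
\sum\nolimits_a\big(S_{Z_a}\om S_{Z_a}^t+\<S_{Z_a},\om\>S_{Z_a}\big)=-2t\om,\qquad\om\in\p_1.
\]
Since $|I_a|^2=2$, this says that $3s_1^2-s_2^2=3s_2^2-s_1^2=-2t$. So $t=-s_1^2=-s_2^2$. Finally, $\nabla\tau=D\tau+[K,\tau]$ gives
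\[
-3c\,S_{Z_1}X=\pi_1\Psi(Z_1,X)=Z_1(t)X-S_{(\tau-t)Z_1}X=Z_1(t)X-3s_1^2S_{Z_1}X.
\]
If $S\ne0$, then $c=s_1^2>0$ and $M_0$ belongs to (E8), a contradiction.

\smallskip
\emph{Case} (c). The argument is modelled on Cartan's treatment of isoparametric hypersurfaces with three principal curvatures \cite{Car}. Define $X\times Y$ by $\<X\times Y,Z\>=\phi(X,Y,Z)$. Let $\{i,j,k\}=\{1,2,3\}$ and take unit vectors $X\in\m_i$, $Y\in\m_j$, $Z\in\m_k$. In \eqref{eq:S} for the pair $(X,Y)$, the quadratic terms lie in $\m_i\wedge\m_j$ and the derivative terms are orthogonal to that space. The inner product with $X\wedge Z$ gives $\ka_j(D_X\phi)(X,Y,Z)=\<\tau Y,Z\>$. Interchanging $Y$ and $Z$ we get $(\ka_j^{-1}+\ka_k^{-1})\<\tau Y,Z\>=0$, so $\tau$ preserves each $\m_i$. As $(\ka_i+\ka_j)\ka_k=-\ka_i\ka_j$, the inner product with $X\wedge Y$ gives
\begin{equation}\label{eq:c}
2\ka_i\ka_j|X\times Y|^2=-\<\tau X,X\>-\<\tau Y,Y\>.
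\end{equation}

Suppose $\phi\ne0$ at some point. Let $X_i\in\m_i$ be any unit eigenvectors of $\tau$, with eigenvalues $t_i$, such that $\phi(X_1,X_2,X_3)\ne0$. By \eqref{eq:c}, the square of the skew-symmetric operator $X_i\times{}$ equals $(t_i+\tau)/(2\ka_i\ka_j)$ on $\m_j$. An operator commutes with its square, so $(t_i+t_j)/\ka_j=(t_i+t_k)/\ka_k$. Together with $\sum\ka_i^{-1}=0$, this yields $t_i=\mu/\ka_i$ for some $\mu$. Evaluating $\Psi(X_1,X_2,X_3)$ from $\nabla\tau=D\tau+[K,\tau]$, we find
\[
\ka_1(t_2-t_3)+\ka_2(t_1-t_3)=-\ka_1\ka_2,\qquad\text{so}\qquad\mu=-\big(\textstyle\sum\ka_i^{-2}\big)^{-1}.
\]
Thus the $t_i$ do not depend on the choice of the $X_i$, and $\phi\in E_1\wedge E_2\wedge E_3$, where $E_i$ is the $t_i$-eigenspace of $\tau$ in $\m_i$. By \eqref{eq:c},
\[
|X\times Y|^2=\frac{\mu}{2\ka_1\ka_2\ka_3}|X|^2|Y|^2,\qquad X\in E_i,\ Y\in E_j.
\]
Hence $\ka_1\ka_2\ka_3<0$, and we may assume $\ka_1,\ka_2>0>\ka_3$. The three spaces $E_i$ have the same dimension $p$, and $p\in\{1,2,4,8\}$ by Hurwitz's theorem on the composition of quadratic forms.

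If $E_i\ne\m_i$, apply \eqref{eq:c} to an eigenvector $X\in\m_i$ orthogonal to $E_i$. Its eigenvalue equals both $-t_j$ and $-t_k$, so $\ka_j=\ka_k$ and therefore $i=3$. Consequently $d_1=d_2=p\ge2$, $d_3\ge p$, and either $d_3=p$ or $\ka_1=\ka_2$. So $M_0$ belongs to (E5), a contradiction.

\smallskip
We have shown that $K\equiv0$. By \eqref{eq:S}, the symmetric operator $\hat\tau$ vanishes on $\kg^\perp$. In particular, $\tau X\wedge Y+X\wedge\tau Y=0$ for $X\in\m_s$, $Y\perp\m_s$. This implies that $\tau=t_s\id$ on $\m_s$, with $t_s+t_r=0$ for $r\ne s$. If $N\ge3$, we get $\tau=0$. If $N=2$, then some $\p_s$ is nonzero, because a product of two space forms is either conformally flat or in (E2). Then $t_s=0$, and again $\tau=0$. So $R=R_0$ and $\nabla R=0$, and the rescaled metric is locally isometric to $M_0$.
\end{proof}

\section{Proof of Proposition~\ref{p:alg}: a single factor}
\label{s:one}

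We use the following result. It is stated in \cite{N3} for compact spaces, and the passage to their duals is explained there.

\begin{lemma}[{\cite[Proposition~3]{N3}}]\label{l:N}
For an irreducible symmetric space of non-constant curvature, let $K:\m\to\kg^\perp$ and $\Psi$ satisfy \eqref{eq:B}. If $\dim\m>5$, or if $\Psi=0$, then $K=0$ and $\Psi=0$.
\end{lemma}

Now let $N\ge2$, let $(K,\Psi)$ satisfy \eqref{eq:B}, and fix $s$. We extract three equations from \eqref{eq:B}.

First, the maps $K^s_X=\pi_sK_X|_{\m_s}$ and $\Psi^s(X,Y)=\pi_s\Psi(X,Y)$, where $X,Y\in\m_s$, satisfy \eqref{eq:B} for $M_s$. As $M_s$ is Einstein, the curvature operators $[\hat K^s_X,R_s]$ have zero Ricci tensor. Contracting twice over an orthonormal basis $e_i$ for $\m_s$, we get
\begin{equation}\label{eq:tr}
(d_s-2)\sum\nolimits_i\Psi(X,e_i,e_i)=0,\qquad X\in\m_s.
\end{equation}

Next, let $X,Y\in\m_s$ and $Z,V\perp\m_s$. Define $w(Z,V)\in\m_s$ by $\<w(Z,V),X\>=\Psi(X,Z,V)$. Applying \eqref{eq:B} to $V$ and projecting to $\m_s$, as in \cite[Section~3]{N3}, we obtain
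\begin{equation}\label{eq:A}
R_s(X\wedge Y)\pi_sK_ZV+(X\wedge Y)w(Z,V)+\<Z,V\>\Psi^s(X,Y)=0.
\end{equation}

Finally, for $Z\perp\m_s$ define endomorphisms of $\m_s$ by
\[
L^s_ZX=\pi_sK_ZX,\qquad S^s_ZX=\pi_sK_XZ,\qquad Q^s_ZX=\pi_s\Psi(Z,X).
\]
The $\so(\m_s)$-component of \eqref{eq:B} for $X,Y\in\m_s$ says that the triple $(L,S,Q)=(L^s_Z,S^s_Z,Q^s_Z)$ satisfies
\begin{equation}\label{eq:C}
[\hat L,R_s]+R_s\hat S+\hat Q=0\ \text{ on }\Lambda^2\m_s,\qquad L\in\p_s.
\end{equation}

\begin{lemma}\label{l:A}
Let $X,Y$ range over $\m_s$ and $Z,V$ over $\m_s^\perp$.
\begin{enumerate}[\rm 1.]
\item If $M_s$ has constant curvature and $d_s\ge2$, there is $b_s\in\m_s$, equal to zero if $d_s\ge3$, such that
\[
\Psi(X,Z,V)=\ka_s\<K_ZX,V\>+\<b_s,X\>\<Z,V\>,\qquad\Psi^s(X,Y)=-(X\wedge Y)b_s.
\]
\item If $M_s$ has non-constant curvature and Einstein constant $\rho$, there are $a_s,b_s\in\m_s$ with $\rho a_s=(d_s-1)b_s$ such that
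\[
\<K_ZX,V\>=\<a_s,X\>\<Z,V\>,\qquad\Psi(X,Z,V)=\<b_s,X\>\<Z,V\>.
\]
If $d_s\ge5$, then $b_s=0$. Whenever $b_s=0$, we have $\Psi^s=0$ and $K^s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:A}, the bilinear map $\ka_s\pi_sK_ZV+w(Z,V)$ vanishes for $Z\perp V$, so it equals $\<Z,V\>b_s$ for some $b_s$. This gives both formulas, and \eqref{eq:tr} gives $b_s=0$ for $d_s\ge3$.

2. Suppose that $R_s(\om)u+\om v=0$ for all $\om\in\so(\m_s)$. Then $\p_sv=0$. The common kernel of $\p_s$ is a proper $\kg_s$-invariant subspace, so $v=0$. Then $\kg_su=0$, so $u=0$. Applying this observation to \eqref{eq:A} with $Z\perp V$, we get the two formulas, and then
\[
\Psi^s(X,Y)=R_s(X\wedge Y)a_s-(X\wedge Y)b_s.
\]
Now \eqref{eq:tr} gives $\rho a_s=(d_s-1)b_s$. By the same observation, $\Psi^s=0$ if and only if $b_s=0$. In view of Lemma~\ref{l:N}, it remains to show that $\Psi^s=0$ when $d_s=5$.

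In that case $\kg_s=\so(3)$, and $\p_s$ is irreducible of dimension $7$. By the Clebsch-Gordan formula, $\m_s$ occurs once in $\operatorname{Hom}(\m_s,\p_s)$, as the space of maps $X\mapsto X\wedge v \bmod\kg_s$, $v\in\m_s$. The tensor $\Psi^s$ lies in the isotypic component of type $\m_s$, and \eqref{eq:B} is linear and equivariant. Hence for some $v$ the pair $(K',\Psi^s)$, with $K'_X=X\wedge v$, satisfies \eqref{eq:B} for $M_s$. It follows that
\[
\sigma_{123}\<[\hat K'_{e_3},R_s](e_1\wedge e_2),e_4\wedge e_5\>=0
\]
for every orthonormal basis $e_i$. The vectors $v$ with this property form an invariant subspace. If it were all of $\m_s$, we could take $v=e_3$ and obtain $\<R_s(e_1\wedge e_2),e_4\wedge e_5\>=0$ for every orthonormal basis, contrary to \eqref{eq:sl3} below. So $v=0$ and the cyclic sum of $\Psi^s(X,Y)\wedge U$ over $X,Y,U\in\m_s$ vanishes. Contracting once and using \eqref{eq:tr}, we get $\Psi^s=0$.
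\end{proof}

\begin{lemma}\label{l:C}
Let $(L,S,Q)$ satisfy \eqref{eq:C}.
\begin{enumerate}[\rm 1.]
\item If $M_s$ has constant curvature, then $\Tr(\ka_sS+Q)=0$ for $d_s\ge2$, and $\ka_sS+Q=0$ for $d_s\ge3$.
\item Suppose $M_s$ has non-constant curvature, and either $d_s\ge5$ or $Q$ is scalar. Then $L=Q=0$ and $S$ lies in the centre of $\kg_s$.
\item Suppose $M_s=\bc M^2(4c)$ and $Q=\ka S+\psi\,\id$, where $\ka\ne0,-2c$. Then $\psi=0$ and $S=2L$. Moreover, $L=0$ unless $\ka=-3c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the subscript $s$. Assertion 1 is clear, as \eqref{eq:C} reads $\ka\hat S+\hat Q=0$.

\smallskip
2. Let $\om_a$ be an orthonormal basis for $\kg$ with $R\om_a=\la_a\om_a$. All the $\la_a$ have the sign of the Einstein constant $\rho\ne0$. We have $\sum\la_a\om_a^2=-\rho\,\id$. The first Bianchi identity gives $\sum\la_a\om_aA\om_a=-R(A)$ for $A\in\so(\m)$. Hence
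\begin{equation}\label{eq:cas}
\sum\nolimits_a\la_a\ad_{\om_a}^2=2(R-\rho)\quad\text{on }\so(\m).
\end{equation}
So every $\kg$-submodule of $\so(\m)$ is $R$-invariant. Also, $R(A)=\rho A$ if and only if $[A,\kg]=0$, and then $A$ lies in the centre of $\kg$.

The Ricci contraction of \eqref{eq:C} is
\begin{equation}\label{eq:ric}
\rho S-\sum\nolimits_a\la_a\om_aS^t\om_a+(d-2)Q+(\Tr Q)\id=0.
\end{equation}
Denote by $A'$ and $A''$ the skew-symmetric and the symmetric parts of an operator $A$. If $Q'=0$, then \eqref{eq:ric} gives $R(S')=\rho S'$, so
\begin{equation}\label{eq:cen}
Q'=0\quad\Longrightarrow\quad S'\text{ is central in }\kg\ \text{ and }\ R\hat S'=0.
\end{equation}
Directly from \eqref{eq:C},
\begin{equation}\label{eq:star}
(\la\hat L+\hat Q)\om\in\kg\quad\text{whenever }R\om=\la\om.
\end{equation}
In particular $\<\hat Q\p,\p\>=0$, and the same holds for $Q'$.

\emph{Step 1: $Q=0$.} For scalar $Q$ this follows from $\<\hat Q\p,\p\>=0$. So let $d\ge5$.

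First suppose the space is $\bc M^m(4c)$, $m\ge3$. Then $\p$ consists of the antilinear skew-symmetric operators, and $R$ equals $2c$ on $\su(m)$ and $(2m+2)c$ on $\br J$. If $A$ is complex linear, $\hat A$ preserves $\kg$ and $\p$; if $A$ is antilinear, $\hat A$ maps each into the other. So the complex linear part of $Q$ acts trivially on $\p\cong\Lambda^2\bc^m$, and hence vanishes. By \eqref{eq:star}, the antilinear operator $T=2cL+Q$ satisfies $\hat T\su(m)=0$. For vectors $z,w$ of type $(1,0)$ with $\<z,\bar w\>=0$, the $(0,2)$-part of $\hat T(z\wedge\bar w)=0$ is $Tz\wedge\bar w=0$. As $m\ge3$, we get $T=0$. Then \eqref{eq:star} with $\om=J$ gives $[L,J]=0$, so $L=Q=0$.

For the other spaces we begin by proving $Q'=0$. The operator $Q'$ lies in the $\kg$-submodule
\[
\q=\{A\in\so(\m):[A,\p]\subset\kg\}=[\p,\p]^\perp.
\]
The algebra $\so(\m)$ is simple, so it equals its ideal $\p+[\p,\p]$. Thus $R\q\subset\q\cap\kg=0$, that is, $\q\subset\p$. The space $[\q,\p\cap\q^\perp]$ lies in $\kg$ and is orthogonal to $\kg$, so it is zero. Therefore $\q+[\q,\q]$ is an ideal, and either $\q=0$ or $\q=\p$.

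In the latter case $(\so(d),\kg)$ is a symmetric pair. By the classification of such pairs \cite{Hel}, an irreducibly acting $\kg$ is either $\ug(d/2)$ or, for $d=8$, one of $\mathfrak{spin}(7)$ and $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$. We have dealt with the first, and the second is not the isotropy algebra of a symmetric space. So the space is $\mathbb HP^2$ or its dual. The module $\p\cong\br^5\otimes\br^3$ occurs once in $\operatorname{End}(\m)$, whose irreducible summands have dimensions $1,3,5,10,15,30$. Projecting $(L,S,Q)$ to this isotypic component, we see that \eqref{eq:star} holds with $Q'$ in place of $Q$. So $\la L+Q'\in\p$ commutes with $\mathfrak{sp}(2)$ or with $\mathfrak{sp}(1)$, and hence vanishes, when $\la$ is the eigenvalue of $R$ on that ideal. These two eigenvalues are in the ratio $1:2$, so $Q'=0$ here as well.

Now $Q$ is symmetric. By \eqref{eq:cen} and \eqref{eq:C}, the operator $R\hat S''$ is symmetric, so $[R,\hat S'']=0$. The symmetric operators $A$ with $[R,\hat A]=0$ form a $\kg$-module. It contains $\id$, $S''$ and
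\[
\sum\nolimits_a\la_a\om_aS''\om_a=-\rho S''-\tfrac12\sum\nolimits_a\la_a[\om_a,[\om_a,S'']],
\]
so it contains $Q$ by \eqref{eq:ric}. Thus $\hat Q\p\subset\p\cap\kg=0$, which means that $Q$ anticommutes with $\p$. Then $Q$ commutes with $[\p,\p]=\q^\perp\supset\kg$. So $Q$ is scalar, and hence zero.

\emph{Step 2.} As $Q=0$, \eqref{eq:star} gives $[L,\kg]\subset\kg\cap\p=0$. By \eqref{eq:cas}, $L\in\kg$, so $L=0$. By \eqref{eq:cen} and \eqref{eq:C}, $S'$ is central and $R\hat S''=0$. Transposing, we find that $S''$ anticommutes with $\kg$. It then both commutes and anticommutes with $[\kg,\kg]\ne0$, and so $S''=0$ by irreducibility (compare \cite[Lemma~4.2]{Sza}).

\smallskip
3. Here $\Lambda^+=\br J\oplus\p$ and $\Lambda^-=\su(2)$, and $R$ equals $6c,0,2c$ on $\br J,\p,\Lambda^-$, respectively. The equation is
\[
[\hat L,R]+(R+\ka)\hat S+2\psi\,\id=0.
\]
Write $S=h\,\id+S_0+S_++S_-$, with $S_0$ symmetric and traceless and $S_\pm\in\Lambda^\pm$. The operator $\hat S_0$ interchanges $\Lambda^\pm$, and all the other terms preserve them. So $(2c+\ka)\hat S_0\Lambda^+=0$, whence $S_0=0$. The diagonal entries on $\p$ and on $\br J$ give $\ka h+\psi=0=(6c+\ka)h+\psi$, so $h=\psi=0$. The restriction to $\Lambda^-$ now gives $S_-=0$, and the block $\p\to\p$ gives $S_+\in\p$. Applying the equation to $J$ and to $\p$, we obtain $6cL+\ka S=0$ and $6cL=(6c+\ka)S$. The claim follows.
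\end{proof}

\section{Proof of Proposition~\ref{p:alg}: interaction of the factors}
\label{s:prod}

\emph{Step 1. Either} (b) \emph{holds, or all the operators $Q^s_Z$ vanish.}

Let $N=2$. As $W_0\ne0$ and (E2) is excluded, we may assume that $M_1$ has non-constant curvature. By Lemma~\ref{l:A}, $S^2_X=\<a_1,X\>\id$ and $Q^2_X=\<b_1,X\>\id$. If $M_2$ also has non-constant curvature, all the $Q^s_Z$ are scalar, and they vanish by Lemma~\ref{l:C}(2). If $d_1\ge5$, they vanish by Lemmas~\ref{l:A}(2) and~\ref{l:C}(2).

There remains $M_0=\bc M^2(4c)\times M^q(\ka)$. Since (E6) and (E7) are excluded, $q\ge2$ and $\ka\ne0,-2c$. Lemma~\ref{l:A}(2) gives $b_1=2ca_1$, and Lemma~\ref{l:C}(1) for $M_2$ gives $\ka a_1+b_1=0$. So $a_1=b_1=0$ and $K^1=0$. By Lemma~\ref{l:A}(1) for $M_2$, we have $Q^1_Z=\ka S^1_Z+\<b_2,Z\>\id$. Lemma~\ref{l:C}(3) now gives (b) if $\ka=-3c$, and $Q^1_Z=0$ otherwise.

Let $N\ge3$. For $X\in\m_s$, $Y\in\m_t$, $Z\in\m_r$ with $r,s,t$ distinct, \eqref{eq:B} gives
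\begin{equation}\label{eq:D}
\sigma_{XYZ}\Psi(X,Y)\wedge Z\in\kg.
\end{equation}
The $\m_s\wedge\m_t$-component is $Q^s_ZX\wedge Y+X\wedge Q^t_ZY=0$. So for fixed $Z\in\m_r$ we have $Q^s_Z=\psi_s\id$, with $\psi_s+\psi_t=0$. If $N\ge4$, all the $\psi_s$ vanish.

Suppose $N=3$, $Z\in\m_3$ and $\psi_1=-\psi_2\ne0$. Then $M_3$ has constant curvature by Lemma~\ref{l:A}(2), and so do $M_1$ and $M_2$ by Lemma~\ref{l:C}(2). As (E3) is excluded, all $d_i\ge2$. For $i=1,2$ put $h_i=d_i^{-1}\Tr S^i_Z$. Lemmas~\ref{l:C}(1) and~\ref{l:A}(1) give $\ka_ih_i=-\psi_i$ and $\psi_i=\ka_3h_i+\<b_3,Z\>$. Hence $\ka_1\ka_2\ne0$ and
\[
\psi_1(1+\ka_3/\ka_1)=\<b_3,Z\>=-\psi_1(1+\ka_3/\ka_2).
\]
So $\ka_3\ne0$ and $\ka_1^{-1}+\ka_2^{-1}+2\ka_3^{-1}=0$. If $d_3\ge3$, then $b_3=0$ and $\ka_1=\ka_2$. Thus $M_0$ belongs to (E4), a contradiction.

\smallskip
\emph{Step 2. If all the $Q^s_Z$ vanish, then either} (c) \emph{holds or $\Psi=0$.}

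For a factor of non-constant curvature, Lemma~\ref{l:A}(2) gives $a_s=b_s=0$. If $M_s$ has constant curvature and $d_s\ge2$, there is a non-flat factor $M_r$ with $r\ne s$. By Lemma~\ref{l:C}, $\Tr S^r_X=0$ for $X\in\m_s$, so $b_s=0$ by Lemma~\ref{l:A}(1). Thus $\Psi^s=0$ for all $s$. By the cyclic identity in \eqref{eq:B}, the only components of $\Psi(X,Y,Z)$ that can survive have their arguments in three different factors.

For $N=2$ there are no such components, and for $N\ge4$ they vanish by \eqref{eq:D}. Let $N=3$ and $X_i\in\m_i$. Suppose one factor, say $M_1$, has non-constant curvature or is flat with $d_1\ge2$. Then $\Psi(X_1,X_2,X_3)=\Psi(X_1,X_3,X_2)=0$ by Lemma~\ref{l:A}, and the cyclic identity gives $\Psi=0$.

Otherwise, as (E3) is excluded, all three factors have nonzero constant curvature. Then $\p_i=0$. Lemma~\ref{l:A}(1) shows that all the $S^s_Z$ vanish and that, for distinct $i,j,k$,
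\[
\Psi(X_i,X_j,X_k)=\ka_i\<K_{X_j}X_i,X_k\>=-\ka_j\<K_{X_i}X_j,X_k\>.
\]
So $\phi(X_i,X_j,X_k)=\ka_i^{-1}\<K_{X_i}X_j,X_k\>$ defines a $3$-form, and $\Psi(X_i,X_j,X_k)=-\ka_i\ka_j\phi(X_i,X_j,X_k)$. The cyclic identity becomes $(\ka_1\ka_2+\ka_2\ka_3+\ka_3\ka_1)\phi=0$. Hence $\Psi=0$ or (c) holds.

\smallskip
\emph{Step 3. If $\Psi=0$, then either} (a) \emph{holds or $K=0$.}

By Lemmas~\ref{l:A} and~\ref{l:C}, all the $K^s$ and $L^s_Z$ vanish. Also $\<K_ZX,V\>=0$ whenever $X$ lies in a non-flat factor $\m_s$ and $Z,V\perp\m_s$. As at most one factor is flat, the only remaining components of $K$ are the $S^s_Z$ with $Z$ in the Euclidean factor. If that factor is present, all the others have $d_s\ge3$, since (E1) is excluded. By Lemma~\ref{l:C}, $S^s_Z=\<\alpha_s,Z\>J_s$ for Hermitian factors of non-constant curvature, and $S^s_Z=0$ for the rest. This is (a). \qed

\section{Proof of Proposition~\ref{p:ex}: the families (E1)--(E8)}
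\label{s:ex}

For each $M_0$, up to homothety, we give a metric $g$ with $R=uR_0+\hat\tau$ in a local orthonormal frame, where $u$ is a positive function. Such a metric is Weyl modelled on $M_0$. All spaces on the list have $W_0\ne0$. Comparing the norms of the Weyl tensors, we see that if $g$ is locally conformal to $M_0$, then $ug$ is locally isometric to $M_0$. So it suffices to rule out the latter. Unless stated otherwise, $u=1$.

\begin{lemma}\label{l:ex}
{\ }
\begin{enumerate}[\rm 1.]
\item Let $M_0$ have exactly three de Rham factors, all of constant curvature. If a locally symmetric metric satisfies \eqref{eq:R}, then the distributions $\m_s$ are parallel.
\item Suppose $M$ satisfies \eqref{eq:R} for $M_0=M'\times M^p(-3)$, with $\tau=-1$ on the first factor and $\tau=2$ on the second. Then $M\times M^l(-1)$ satisfies \eqref{eq:R} for $M'\times M^{p+l}(-3)$.
\end{enumerate}
\end{lemma}

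\begin{proof}
1. As $\nabla W=0$, we have $[\hat K_Z,R_0]=\hat T$ for some symmetric $T$. Let $M_s$ be non-flat, and let $X\in\m_s$, $Y\in\m_r$, $r\ne s$. For a unit vector $U\perp X,Y$, the number
\[
\<[\hat K_Z,R_0](X\wedge U),Y\wedge U\>=\<TX,Y\>
\]
does not depend on $U$. It is $\ka_s\<K_ZX,Y\>$ for $U\in\m_s$, and is zero for $U$ in the third factor. So $K=0$.

2. Put $\tau=1$ on the new factor.
\end{proof}

\noindent\textbf{(E1)} This case is known \cite{Sek,KTV,N1}. Let $f(x)>0$ satisfy $f''=-\ka f$, and consider
\[
f(x)^2dw^2+(dx-y\,dw)^2+(dy+x\,dw)^2.
\]
In the displayed coframe the nonzero connection forms are $\pm f'dw$ and $\pm dw$. So the curvature tensor is that of $M^2(\ka)\times\br$, while the kernel $\br\partial_y$ of the Ricci tensor is not parallel. Take the product with $M'$.

\smallskip
\noindent\textbf{(E2)} Take $M^p(\ka_1+2t)\times M^q(\ka_2-2t)$ for large $t$, with $\tau=\pm t$ on the two factors.

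\smallskip
\noindent\textbf{(E3), (E4)} Let $\mu\ne0$, $e\ne0,2$ and $V=1+2\mu y^e$. On an interval where $y>0$ and $V>0$, consider
\[
g=y^2g_1+g_2+(V^{-1}dy^2+Vg_0),
\]
where $g_1,g_2,g_0$ are the metrics of $M^p(1)$, $\br^q$, $M^{r-1}(\mu^2)$. Assume that $r\le2$ or $e=1$. Let $\m_1,\m_2,\m_3$ correspond to the three summands and put $u=y^{e-2}$. By the warped product formulas, $R$ vanishes on $\m_2\wedge\m$, and on $\Lambda^2\m_1$, $\m_1\wedge\m_3$, $\Lambda^2\m_3$ it equals, respectively,
\[
\frac{1-V}{y^2}=-2\mu u,\qquad-\frac{V'}{2y}=-\mu eu,\qquad-\frac{V''}2=-\mu e(e-1)u.
\]
(If $r\ge3$, planes tangent to $M^{r-1}$ have curvature $(4\mu^2-V'^2)/4V=0$, as required.) Put $\tau=\frac12\mu eu$ on $\m_2$ and $\tau=-\frac12\mu eu$ on $\m_1\oplus\m_3$. Then $R=uR_0+\hat\tau$ for $M_0=M^p(\ka_1)\times M^q(\ka_2)\times M^r(\ka_3)$, where
\[
(\ka_1,\ka_2,\ka_3)=\mu\,(e-2,\,-e,\,e(2-e)).
\]
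Here $(\ka_1,\ka_2)$ is an arbitrary pair of nonzero numbers with $\ka_1+\ka_2\ne0$, and $\ka_1^{-1}+\ka_2^{-1}+2\ka_3^{-1}=0$. The choices $r=2$ and $e=1$ cover (E4). The choice $r=1$ covers (E3) when the two curvatures are not opposite, and $p=e=1$ covers (E3) when they are. As $u$ is not constant, the leaves of $\m_2$ are not totally geodesic for $ug$. By Lemma~\ref{l:ex}(1), $ug$ is not locally symmetric.

\smallskip
\noindent\textbf{(E5)} For $p\in\{2,4,8\}$ and $0<\theta<\frac\pi3$, Cartan \cite{Car} constructed a hypersurface of the unit sphere $S^{3p+1}$ with principal curvatures
\[
\la_1=\cot\theta,\qquad\la_3=\cot(\theta+\tfrac\pi3),\qquad\la_2=\cot(\theta+\tfrac{2\pi}3),
\]
each of multiplicity $p$. Let $\m_i$ be the principal distributions. By the Gauss equation, $R=1+\la_i\la_j$ on $\m_i\wedge\m_j$, including $i=j$. So \eqref{eq:R} holds with
\[
\ka_i=(\la_i-\la_j)(\la_i-\la_k),\qquad\tau|_{\m_i}=\tfrac12(1+\la_i\la_j+\la_i\la_k-\la_j\la_k),
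\]
where $\{i,j,k\}=\{1,2,3\}$. We have $\ka_1,\ka_2>0$ and $\sum\ka_i^{-1}=0$, and $\ka_1/\ka_2$ takes all positive values as $\theta$ varies. This covers $r=p$.

For $\theta=\frac\pi6$ we get $(\ka_i)=(6,6,-3)$ and $\tau=(-1,-1,2)$, so Lemma~\ref{l:ex}(2) covers $r>p$. These products are conformal to the cones over Cartan's minimal hypersurfaces, which are familiar in M\"obius geometry \cite{LQW}. In all cases the distributions $\m_i$ are not parallel, as $1+\la_1\la_2\ne0$. By Lemma~\ref{l:ex}(1), the metrics are not locally symmetric.

\smallskip
\noindent\textbf{(E6)} Let $M$ be a Sasakian space form of dimension $2m+1$ and $\varphi$-sectional curvature $1+4c$. It exists for every $c$, and its curvature operator is the sum of $\id$ and the curvature operator of $\br\times\bc M^m(4c)$ \cite[Chapter~7]{Bl}. So $M\times M^q(\ka-1)$ satisfies \eqref{eq:R}, with $\tau=\pm\frac12$ on the two factors. The Reeb field spans an eigenspace of the Ricci tensor of $M$ and is not parallel, so the metric is not locally symmetric.

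\smallskip
\noindent\textbf{(E7)} Let $\sigma_i$ be the standard orthonormal left-invariant coframe of the unit sphere $S^3$, and let $F=1-\frac12cy^{-4}$. Where $y>0$ and $F>0$, and for either sign of $c$, the Eguchi-Hanson metric \cite{EH}
\[
F^{-1}dy^2+y^2(\sigma_1^2+\sigma_2^2+F\sigma_3^2)
\]
is Ricci flat. Its curvature operator vanishes on one of $\Lambda^\pm$ and has eigenvalues $y^{-6}(4c,-2c,-2c)$ on the other. So its product $g$ with $\br^q$ satisfies $R=uR_0+\hat\tau$, with $u=y^{-6}$, $\tau=-cu$ on the first factor and $\tau=cu$ on the second. With $f=y^3$, the scalar curvature of $ug=f^{-2}g$ is
\[
(n-1)\big(2f\Delta f-n|df|^2\big)=(n-1)(30-9n)y^4+\mathrm{const},
\]
which is not constant.

\smallskip
In the remaining two cases we use homogeneous spaces $G/H$ with a reductive decomposition $\mathfrak g=\mathfrak h\oplus\m$. The Levi-Civita connection corresponds to the unique linear map $\Gamma:\m\to\so(\m)$ with $\Gamma_AB-\Gamma_BA=[A,B]_\m$. Extending $\Gamma$ to $\mathfrak h$ by the isotropy representation, we have \cite[Chapter~X]{KN}
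\begin{equation}\label{eq:nom}
R(A\wedge B)=\Gamma_{[A,B]}-[\Gamma_A,\Gamma_B],\qquad A,B\in\m.
\end{equation}

\noindent\textbf{(E8)} Let $c=1$. We use a metric on the twistor space $SO(5)/U(2)$ of $S^4$. Write $\so(5)=\so(4)\oplus\m_1$, where $\m_1=\br^4$, $[\om,X]=\om X$ and $[X,Y]=2X\wedge Y$. Let $I_1,I_2$ be anticommuting orthogonal complex structures on $\m_1$, and let $\ug(2)$ be the centraliser of $J=I_1I_2$ in $\so(4)$. Let $\m_2=\p=\operatorname{Span}(I_1,I_2)$ be orthogonal to $\m_1$, with orthonormal basis $Z_a=-\frac12I_a$. Then
\[
\Gamma_{Z_a}=\tfrac12I_a\in\so(\m_1),\qquad\Gamma_X=\sum\nolimits_aZ_a\wedge I_aX\quad(X\in\m_1).
\]
Formula \eqref{eq:nom} gives $R(Z_1\wedge Z_2)=Z_1\wedge Z_2$ and $R(Z_a\wedge X)=Z_a\wedge X$. Hence $R$ preserves $\Lambda^2\m_1$, and there \eqref{eq:nom} gives
\[
R\om=\sum\nolimits_aI_a\om I_a+2\om_{\ug(2)}-2\om_\p.
\]
The eigenvalues on $\br J,\su(2),\p$ are $4,0,-2$, while those of $\bc P^2(4)$ are $6,2,0$. So \eqref{eq:R} holds for $\bc P^2(4)\times M^2(-3)$, with $\tau=-1$ on $\m_1$ and $\tau=2$ on $\m_2$. Lemma~\ref{l:ex}(2) gives examples for all $q\ge2$. They all have the Ricci eigenvalue $2$, whereas the Ricci eigenvalues of $M_0$ are $6$ and $-3(q-1)$.

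\section{The space $SL(3)/SO(3)$}
\label{s:sl3}

Let $e_0,\dots,e_4$ be an orthonormal basis for $\m=\br^5$. Write $e_{ij}=e_i\wedge e_j$ and $\gamma=\sqrt3$. The bivectors
\[
\om_1=\gamma e_{01}+e_{14}-e_{23},\qquad\om_2=\gamma e_{02}-e_{13}-e_{24},\qquad\om_3=e_{12}+2e_{34}
\]
are orthogonal, have equal lengths, and span an irreducible subalgebra $\so(3)\subset\so(5)$. Such a subalgebra is unique up to conjugation. The curvature operator of $SL(3)/SO(3)$ is a negative multiple of the projection to it, so after scaling,
\begin{equation}\label{eq:sl3}
R_0=-2\sum\nolimits_{a=1}^3\<\om_a,\cdot\,\>\,\om_a.
\end{equation}
For $SU(3)/SO(3)$ the sign is reversed. In both cases $\<R_0e_{12},e_{34}\>\ne0$, a fact used in Lemma~\ref{l:A}.

Define a Lie algebra $\mathfrak g=\br h\oplus\m$ by requiring that $e_0$ be central, that $\ad_h=\om_3$ on $\m$, and that
\begin{gather*}
[e_1,e_2]=2e_0,\qquad[e_3,e_4]=-6h-2e_0,\\
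[e_3,e_1]=\gamma e_1,\quad[e_3,e_2]=-\gamma e_2,\quad[e_4,e_1]=\gamma e_2,\quad[e_4,e_2]=\gamma e_1.
\end{gather*}
This is the semidirect sum of $\mathfrak{sl}(2,\br)=\operatorname{Span}(h+\frac13e_0,e_3,e_4)$ and the Heisenberg algebra $\operatorname{Span}(e_0,e_1,e_2)$. Let $M$ be the quotient of $SL(2,\br)\ltimes\mathrm{Heis}_3$ by the closed subgroup $\exp(\br h)$. The inner product on $\m$ defines an invariant metric on $M$, for which
\begin{gather*}
\Gamma_{e_0}=e_{34}-e_{12},\qquad\Gamma_{e_3}=e_{04},\qquad\Gamma_{e_4}=-e_{03},\\
\Gamma_{e_1}=-e_{02}+\gamma(e_{13}+e_{24}),\qquad\Gamma_{e_2}=e_{01}+\gamma(e_{14}-e_{23}).
\end{gather*}
From \eqref{eq:nom} we obtain
\begin{align*}
Re_{01}&=e_{01}-2\gamma(e_{14}-e_{23}),&Re_{03}&=e_{03},\\
Re_{14}&=-2\gamma e_{01}-3e_{14}+2e_{23},&Re_{12}&=3e_{12}-4e_{34},\\
Re_{23}&=2\gamma e_{01}+2e_{14}-3e_{23},&Re_{34}&=-4e_{12}-15e_{34}.
\end{align*}
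Put $\tau=\frac12\operatorname{diag}(9,5,5,-7,-7)$. Comparison with \eqref{eq:sl3} shows that $R=R_0+\hat\tau$ on these six bivectors. They generate $\Lambda^2\m$ under the action of $h$, and both sides commute with that action. So \eqref{eq:R} holds, and $M$ is Weyl modelled on $SL(3)/SO(3)$. The Ricci operator of $M$ is $\operatorname{diag}(4,-2,-2,-20,-20)$. Hence $M$ is not locally isometric, and therefore not locally conformal, to $SL(3)/SO(3)$. This settles (E9) and completes the proof of Proposition~\ref{p:ex}.

The Weyl tensor of $M$ is a negative multiple of that of $SU(3)/SO(3)$, so the example does not decide the compact case. We do not know whether $SU(3)/SO(3)$ is Weyl rigid.

\end{document}
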